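\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\bf X}}
\newcommand{\E}{{\bf E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Differential equations for real Ginibre]{Closed differential equations for the real eigenvalues in the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gap probabilities in the Gaussian invariant ensembles are governed by the nonlinear differential equations of Tracy and Widom. We derive the corresponding equations for the real eigenvalues of the real Ginibre ensemble and of its elliptic deformation. They hold for every matrix size and for any finite number of intervals, and they characterize the gap probabilities. The equations close because the thinning parameter is used as a second independent variable. As consequences we obtain a recurrence in the matrix size for the law of the number of real eigenvalues, a single nonlinear equation for the limiting law of the largest thinned real eigenvalue, and a deformation of Painlev\'e-II which governs weak asymmetry. We also show that the limiting law of the $k$th largest real eigenvalue follows from the laws of the two largest by explicit quadratures.
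\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}
Take ${\bf G}\in\R^{n\times n}$ with independent standard normal entries, fix $\kappa\geq 0$ and set
\begin{equation}\label{e:1}
	\X:=\sqrt{\frac{1+\kappa}{8}}\,\Big((1+\sqrt{\kappa})\,{\bf G}+(1-\sqrt{\kappa})\,{\bf G}^{\intercal}\Big).
\end{equation}
This is the real elliptic ensemble. For $\kappa=1$ it is the real Ginibre ensemble (GinOE) and for $\kappa=0$ the Gaussian orthogonal ensemble (GOE). We write $N_n(J)$ for the number of real eigenvalues of $\X$ in $J\subset\R$ and abbreviate $N_n(t):=N_n((t,\infty))$. If each real eigenvalue is retained independently with probability $\gamma$, then
\begin{equation*}
	P_n(t;\gamma):=\mathbb{E}\big[(1-\gamma)^{N_n(t)}\big]
\end{equation*}
is the probability that no retained eigenvalue exceeds $t$. For the GinOE and $\gamma=1$ its limit was found by Rider and Sinclair \cite{RS} and by Poplavskyi, Tribe and Zaboronski \cite{PTZ}. Baik and Bothner brought the limit into the following form and extended it to all $\gamma$.

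\begin{theo}[{\cite{BB1,BB2}}]\label{known}
Let $\kappa=1$, $\gamma\in[0,1]$ and $u:=\sqrt{\gamma(2-\gamma)}$. Let $S_t$ be the operator on $L^2(0,\infty)$ with kernel $\pi^{-1/2}\e^{-(x+y+t)^2}$. Then
\begin{equation}\label{e:2}
	\lim_{n\rightarrow\infty}P_n(\sqrt{n}+t;\gamma)=\sqrt{\frac{1-u}{2(2-\gamma)}}\det(1+uS_t)+\sqrt{\frac{1+u}{2(2-\gamma)}}\det(1-uS_t).
\end{equation}
\end{theo}

The same papers express \eqref{e:2} through the potential of the Zakharov-Shabat system whose reflection coefficient is $-\im u\,\e^{-z^2/4}$. The resulting formula looks exactly like the Tracy-Widom formula for the GOE \cite{TW2}, but one ingredient of the GOE theory has no counterpart in it. A Zakharov-Shabat representation is available for general Hankel kernels, cf. \cite{K,Bo}. What singles out the GOE is that its potential also solves a closed nonlinear equation, namely Painlev\'e-II. Likewise the GOE at finite $n$ is governed by a closed system related to Painlev\'e-IV \cite{TW1,TW2}. These equations come from the Christoffel-Darboux form of the kernel. The GinOE kernel is not of that form, and for this reason the method of \cite{TW1} has been regarded as not directly applicable, see \cite[Section 4]{RS} and \cite[Section 1.1]{BB1}.

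In this paper we show that closed equations exist nevertheless, for all $n$ and all $\kappa$. They are partial differential equations in $t$ and in the thinning variable $u$. Throughout,
\begin{equation*}
	(')=\frac{\partial}{\partial t},\ \ \ \ \ \ \theta:=u\frac{\partial}{\partial u},\ \ \ \ \ \ \omega_n:=\sqrt{2}\,\frac{\Gamma(\frac{n+1}{2})}{\Gamma(\frac{n}{2})},\ \ \ \textnormal{so that}\ \ \omega_n\omega_{n+1}=n.
\end{equation*}
An operator such as $\theta$ or $\kappa\theta+2$ acts only on the symbol or bracket that directly follows it.

\subsection{The largest real eigenvalue at finite $n$}
It is convenient to encode the law of $N=N_n(t)$ in the polynomial
\begin{equation}\label{e:3}
	Z_n(t,u):=\mathbb{E}\Big[(1+u)^{\lceil N/2\rceil}(1-u)^{\lfloor N/2\rfloor}\Big]=\sum_{j\geq 0}(1-u^2)^j\Big(\mathbb{P}(N=2j)+(1+u)\,\mathbb{P}(N=2j+1)\Big).
\end{equation}
Thus $Z_n(t,-1)$ is the probability that no real eigenvalue exceeds $t$. More generally, for $\gamma\in(0,1]$,
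\begin{equation}\label{e:4}
	P_n(t;\gamma)=\frac{1}{2}\Big(1-\frac{\gamma}{u}\Big)Z_n(t,u)+\frac{1}{2}\Big(1+\frac{\gamma}{u}\Big)Z_n(t,-u),\ \ \ \ \ u=\sqrt{\gamma(2-\gamma)}.
\end{equation}
We also need the orthonormal Hermite functions and their images under the heat flow,
\begin{equation}\label{e:5}
	h_k(x):=\frac{2^{1/4}}{\sqrt{2^kk!\sqrt{\pi}}}H_k(\sqrt{2}\,x)\,\e^{-x^2},\ \ \ \ \ \ f_k:=\e^{\frac{\kappa}{4}\partial_x^2}h_k,\ \ \ \ k\in\mathbb{Z}_{\geq 0}.
\end{equation}
For the GinOE, $f_k(x)=(2\pi)^{-1/4}x^k\e^{-x^2/2}/\sqrt{k!}$. Call a formal power series $\sum_{k\geq 1}g_k(t)u^k$ \textit{admissible} if each $g_k\in C^1(\R)$ is bounded by a polynomial times $\e^{-t^2/(1+\kappa)}$. Here is our first result.

\begin{theo}\label{main:1}
Let $n\geq 1$ and $\kappa>0$. The system
\begin{equation}\label{e:6}
\begin{split}
	(\kappa\theta+1)q'+2\big(t+3\kappa\theta V\big)q&=2\big(\omega_{n+1}-(\kappa\theta+2)U\big)p,\\
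	(\kappa\theta-1)p'+2\big(t+3\kappa\theta V\big)p&=2\big(\omega_n-(\kappa\theta-2)W\big)q,
\end{split}
\end{equation}
in which
\begin{equation*}
	U=\int_t^{\infty}q^2\,\d x,\ \ \ \ \ \ V=\int_t^{\infty}pq\,\d x,\ \ \ \ \ \ W=\int_t^{\infty}p^2\,\d x,
\end{equation*}
has exactly one admissible solution $p=p(t,u)$, $q=q(t,u)$ with
\begin{equation}\label{e:7}
	p=u\sqrt{\frac{\omega_n}{2}}\,f_{n-1}(t)+\mathcal{O}(u^2),\ \ \ \ \ \ q=u\sqrt{\frac{\omega_{n+1}}{2}}\,f_n(t)+\mathcal{O}(u^2).
\end{equation}
Both series converge for $|u|\leq 1$. The generating functions \eqref{e:3} are the solution of
\begin{equation}\label{e:8}
	\frac{\partial}{\partial t}\begin{bmatrix}Z_n\\ Z_{n+1}\end{bmatrix}=\begin{bmatrix}2V & -p\\ -q & 2V\end{bmatrix}\begin{bmatrix}Z_n\\ Z_{n+1}\end{bmatrix},\ \ \ \ \ \ \lim_{t\rightarrow+\infty}\begin{bmatrix}Z_n\\ Z_{n+1}\end{bmatrix}=\begin{bmatrix}1\\ 1\end{bmatrix}.
\end{equation}
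\end{theo}

Once $U,V,W$ are counted among the unknowns, \eqref{e:6} is a local polynomial system of five equations. The matrix size enters it only through two constants, and its parity plays no role.

\begin{rem}
The functions $p,q$ constructed in the proof satisfy \eqref{e:6} and \eqref{e:8} also for $\kappa=0$. In that case $\theta$ disappears, and \eqref{e:6} is a rescaling of the Tracy-Widom system for the Hermite kernel, which integrates to Painlev\'e-IV \cite{TW1}. So the asymmetry of $\X$ is the coefficient of the derivative in the thinning variable. We do not obtain an ordinary differential equation for a single value of $u$ when $\kappa>0$.
\end{rem}

\subsection{General gap probabilities}
Theorem \ref{main:1} is the simplest case of a system for the joint law of the eigenvalue counts in several intervals. This covers gaps between real eigenvalues as well as joint laws of the largest ones. Fix $b_1>\ldots>b_m$ and $a_1,\ldots,a_m\in[0,1]$, and put
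\begin{equation*}
	t_j:=t+b_j,\ \ \ t_0:=+\infty,\ \ \ \ \ a_{m+1}:=0,\ \ \ \ \ \delta_j:=a_j-a_{j+1}.
\end{equation*}
For $u\in(0,1]$ consider the generating function
\begin{equation}\label{e:9}
	\E_n(z):=\mathbb{E}\Bigg[\prod_{j=1}^mz_j^{N_n((t_j,t_{j-1}))}\Bigg],\ \ \ \ \ \ z_j=\pm\sqrt{1-u^2a_j},
\end{equation}
as a vector indexed by the $2^m$ choices of signs. With $z_{m+1}:=1$, define operators on such vectors by
\begin{equation*}
	(\Gamma_j\E)(z):=\frac{z_j-z_{j+1}}{u}\,\E(-z_1,\ldots,-z_j,z_{j+1},\ldots,z_m),\ \ \ \ j=1,\ldots,m.
\end{equation*}
It follows directly from this definition that
\begin{equation}\label{e:10}
	\Gamma_j^2=\delta_j,\ \ \ \ \ \ \ \Gamma_j\Gamma_k=-\Gamma_k\Gamma_j\ \ \ \textnormal{for}\ j\neq k.
\end{equation}

\begin{theo}\label{main:2}
Let $n\geq 1$ and $\kappa>0$. Consider, for $j=1,\ldots,m$, the system
\begin{equation}\label{e:11}
\begin{split}
	(\kappa\theta+1)q_j'+2\big(t_j+\kappa\theta V\big)q_j+\kappa\sum_{k=1}^m\delta_k(\theta R_{jk})q_k&=2\big(\omega_{n+1}-(\kappa\theta+2)U\big)p_j,\\
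	(\kappa\theta-1)p_j'+2\big(t_j+\kappa\theta V\big)p_j+\kappa\sum_{k=1}^m\delta_k(\theta R_{jk})p_k&=2\big(\omega_n-(\kappa\theta-2)W\big)q_j,
\end{split}
\end{equation}
where $R_{jk},U,V,W$ vanish at $t=+\infty$ and
\begin{equation}\label{e:12}
	R_{jk}'=-2(p_jq_k+q_jp_k),\ \ \ \ U'=-\sum_k\delta_kq_k^2,\ \ \ \ V'=-\sum_k\delta_kp_kq_k,\ \ \ \ W'=-\sum_k\delta_kp_k^2.
\end{equation}
It has exactly one solution for which $p_j,q_j$, as functions of $t_j$, are admissible and satisfy \eqref{e:7}. These series converge for $|u|\leq 1$, and the vectors \eqref{e:9} are the solution of
\begin{equation}\label{e:13}
	\E_n'=2V\E_n-\sum_{j=1}^mp_j\Gamma_j\E_{n+1},\ \ \ \ \ \ \ \E_{n+1}'=2V\E_{n+1}-\sum_{j=1}^mq_j\Gamma_j\E_n
\end{equation}
whose entries all tend to $1$ as $t\rightarrow+\infty$.
\end{theo}

\subsection{The number of real eigenvalues}
The probability that $\X$ has exactly $k$ real eigenvalues was studied by Edelman \cite{E}. It has since been expressed through zonal polynomials \cite{KA} and through determinants whose size grows with $n$ \cite{FN,KPTTZ}. A first integral of \eqref{e:6} yields a recurrence of fixed length instead. Define
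\begin{equation*}
	G_n(x):=\mathbb{E}\Big[(1-x)^{\lfloor N_n(\R)/2\rfloor}\Big].
\end{equation*}
This polynomial determines the law of $N_n(\R)$, since $N_n(\R)$ has the parity of $n$.

\begin{theo}\label{main:3}
Let $\kappa\geq 0$. Then $G_0=G_1=1$, $G_2(x)=1-x/\sqrt{1+\kappa}$ and, for every $n\geq 1$,
\begin{equation}\label{e:14}
	\left[\Big(1+\kappa x\frac{\d}{\d x}\Big)\frac{G_{n+2}}{G_n}\right]\left[\Big(1-\kappa x\frac{\d}{\d x}\Big)\frac{G_{n-1}}{G_{n+1}}\right]=1+\frac{\kappa x}{n}\frac{\d}{\d x}\ln\big(G_nG_{n+1}\big).
\end{equation}
\end{theo}

The operator $1+\kappa x\frac{\d}{\d x}$ is invertible on power series, so \eqref{e:14} determines $G_{n+2}$ from its three predecessors. For the GinOE it gives
\begin{equation*}
	G_3=1-\frac{\sqrt{2}}{4}x,\ \ \ \ \ \ G_4=1-\frac{11\sqrt{2}}{16}x+\frac{x^2}{8},\ \ \ \ \ \ G_5=1-\frac{13\sqrt{2}}{32}x+\frac{x^2}{32},
\end{equation*}
in agreement with the values in \cite{E}.

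\subsection{Equations at the edge}
We consider two regimes as $n\rightarrow\infty$, each with a scale $\epsilon_n$ and a profile $A$.
\begin{enumerate}
	\item[(a)] The GinOE: $\kappa=1$, $\epsilon_n=1$ and $A(x)=\pi^{-1/2}\e^{-x^2}$.
	\item[(b)] Weak asymmetry: $\kappa=\alpha\epsilon_n^2$ with fixed $\alpha>0$, $\epsilon_n=\frac{1}{2}n^{-1/6}$ and
	\begin{equation*}
		A(x)=\big(\e^{\frac{\alpha}{4}\partial_x^2}\Ai\big)(x)=\e^{\frac{\alpha x}{4}+\frac{\alpha^3}{96}}\Ai\Big(x+\frac{\alpha^2}{16}\Big).
	\end{equation*}
\end{enumerate}
The correlation functions in regime (b) were computed by Akemann and Phillips \cite{AP}.

\begin{theo}\label{main:4}
In both regimes, for $t\in\R$ and $|u|\leq 1$,
\begin{equation}\label{e:15}
	\lim_{n\rightarrow\infty}Z_n(\sqrt{n}+\epsilon_nt,u)=\e^{\frac{1}{2}(\sigma+\mu)},\ \ \ \ \ \sigma:=-\int_t^{\infty}(x-t)v(x,u)^2\,\d x,\ \ \ \ \mu:=\int_t^{\infty}v(x,u)\,\d x,
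\end{equation}
where $v=v(t,u)$ satisfies
\begin{align}
	\theta v'+2\big(t+\theta\sigma'\big)v&=0&&\textnormal{in regime (a)},\label{e:16}\\
	v''-tv-2v^3&=\frac{\alpha}{2}\big(\theta v'+2v\,\theta\sigma'\big)&&\textnormal{in regime (b)}.\label{e:17}
\end{align}
In either case $v$ is the only solution of the form $v=uA(t)+\sum_{k\geq 2}v_k(t)u^k$ with smooth coefficients $v_k(t)=\mathcal{O}(A(t)^2)$ as $t\rightarrow+\infty$.
\end{theo}

In regime (a), $2\im v(t,u)$ is the Zakharov-Shabat potential $y(\frac{t}{2};u^2)$ of \cite{BB1,BB2}. Hence \eqref{e:16} does for the law \eqref{e:2} what Painlev\'e-II does for the Tracy-Widom law. Equation \eqref{e:17} contains both structures and becomes Painlev\'e-II at $\alpha=0$.

Equation \eqref{e:16} can be solved for the $u$-derivatives in closed form. Let
\begin{equation*}
	E_k(t):=\lim_{n\rightarrow\infty}\mathbb{P}\big(N_n(\sqrt{n}+t)=k\big),\ \ \ \ \ \kappa=1,
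\end{equation*}
so that $E_0+\ldots+E_{k-1}$ is the limiting distribution function of the $k$th largest real eigenvalue in the GinOE.

\begin{cor}\label{quad}
In regime \textnormal{(a)} put $I_{\pm}:=t-\int_t^{\infty}(\e^{\pm 2\mu}-1)\,\d x$. Then
\begin{equation}\label{e:18}
	\theta v=\frac{1}{2}\big(\e^{2\mu}I_--\e^{-2\mu}I_+\big),\ \ \ \ \ \ \ \theta\sigma=\frac{1}{2}\big(I_+I_--t^2\big),
\end{equation}
and $\sigma=\ln\det(1-u^2S_t^2)$ solves the local equation
\begin{equation}\label{e:19}
	(\theta\sigma'')^2+4\sigma''\Big((\theta\sigma')^2+2t\,\theta\sigma'-2\theta\sigma\Big)=0.
\end{equation}
Every $E_k$ is obtained from $t,E_0,E_1$ by finitely many arithmetic operations and integrations. For instance, with $r:=(1+2E_1/E_0)^2$,
\begin{equation}\label{e:20}
	E_1(t)+2E_2(t)=\frac{E_0(t)}{2}\int_t^{\infty}\left[r(x)\left(x+\int_x^{\infty}\Big(1-\frac{1}{r(s)}\Big)\d s\right)-x\right]\d x.
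\end{equation}
\end{cor}

\begin{rem}\label{rem:IIKS}
In the variable $\ln u$, \eqref{e:19} is the equation which Its, Izergin, Korepin and Slavnov \cite{IIKS} found for the impenetrable Bose gas, where the second variable is the chemical potential. Claeys and Tarricone \cite{CT} proved it for a large class of convolution kernels on a bounded interval. These two works are the closest predecessors of ours. The class in \cite{CT} contains $u^2(2\pi)^{-1/2}\e^{-(x-y)^2/2}$, which is the bulk limit of the kernel \eqref{k:1} below for $\kappa=1$. The bulk and edge determinants of the GinOE therefore solve the same equation.
\end{rem}

\begin{rem}
For the complex elliptic ensemble and for finite temperature Hermite kernels, Painlev\'e-II and Painlev\'e-IV are replaced by integro-differential equations for a continuum of unknown functions, see \cite{BL,BCJT}. The deformations \eqref{e:6} and \eqref{e:17} are of a different kind. They involve finitely many unknowns, and both independent variables are arguments of the generating function itself.
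\end{rem}

\begin{rem}
The following formal check compares \eqref{e:19} with known tails. Inserting $\sigma\sim s_1(u)t+s_0(u)$ as $t\rightarrow-\infty$ into \eqref{q:2} below gives $\theta s_0=\frac{1}{2}(\theta s_1)^2$. For $s_1=(2\pi)^{-1/2}\textnormal{Li}_{3/2}(u^2)$ this yields $s_0=\frac{1}{2\pi}\int_0^{u^2}(\textnormal{Li}_{1/2}(x))^2\frac{\d x}{x}$. That is the constant which was proved in \cite{BB2} by nonlinear steepest descent.
\end{rem}

\subsection{Methodology and outline of paper}
The kernel of the problem satisfies a Christoffel-Darboux formula in which $x-y$ is replaced by $x-y+\frac{\kappa}{2}(\partial_x-\partial_y)$. Identities of this type are known for elliptic ensembles, see \cite{LR,BE}. In the resolvent calculus of Tracy and Widom \cite{TW1} the additional derivatives produce the square of the resolvent, so the equations do not close. Our main observation is that this term is a derivative of the resolvent with respect to $u$. Section \ref{sec:2} turns the observation into the identity \eqref{k:8} and deduces \eqref{e:11}, together with its uniqueness statement.

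In Section \ref{sec:3} we derive \eqref{e:13} from the joint eigenvalue density. We write the density in exterior algebra, in the spirit of \cite{S,Si}, and use a single contraction identity. This treats even and odd $n$ together and needs no regularized determinants. Theorem \ref{main:3} is proved in Section \ref{sec:4} and Theorem \ref{main:4} in Section \ref{sec:5}. Section \ref{sec:6} contains the proof of Corollary \ref{quad} and a Lax pair for \eqref{e:16}. Throughout, $(f\otimes g)(x,y):=f(x)g(y)$.

\section{Proof of Theorems \ref{main:1} and \ref{main:2} - the nonlinear system}\label{sec:2}

\subsection{The kernel}
Put $c:=\kappa/2$ and $\cX:=x+c\,\partial_x$. The Hermite functions \eqref{e:5} have ladder operators $x\pm\frac{1}{2}\partial_x$, and $\e^{\frac{\kappa}{4}\partial_x^2}x=\cX\e^{\frac{\kappa}{4}\partial_x^2}$. Hence
\begin{equation}\label{k:0}
	\Big(\cX+\frac{1}{2}\partial_x\Big)f_k=\sqrt{k}\,f_{k-1},\ \ \ \ \ \Big(\cX-\frac{1}{2}\partial_x\Big)f_k=\sqrt{k+1}\,f_{k+1},\ \ \ \ \ f_0(x)=\frac{(2/\pi)^{1/4}}{\sqrt{1+\kappa}}\,\e^{-\frac{x^2}{1+\kappa}}.
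\end{equation}
In particular $f_k$ is $\e^{-x^2/(1+\kappa)}$ times a polynomial of degree $k$ with positive leading coefficient. Define
\begin{equation}\label{k:1}
	K:=u^2\sum_{k=0}^{n-1}f_k\otimes f_k,\ \ \ \ \ \ \psi:=u\sqrt{\frac{\omega_n}{2}}\,f_{n-1},\ \ \ \ \ \ \phi:=u\sqrt{\frac{\omega_{n+1}}{2}}\,f_n.
\end{equation}

\begin{lem}
We have
\begin{equation}\label{k:2}
	(\partial_x+\partial_y)K=-2(\phi\otimes\psi+\psi\otimes\phi),\ \ \ \ \ \ \ (\cX_x-\cX_y)K=\phi\otimes\psi-\psi\otimes\phi,
\end{equation}
and
\begin{equation}\label{k:3}
	\cX\phi=\omega_{n+1}\psi-\frac{1}{2}\partial_x\phi,\ \ \ \ \ \ \ \cX\psi=\omega_n\phi+\frac{1}{2}\partial_x\psi.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{k:0}, $\partial_xf_k=\sqrt{k}f_{k-1}-\sqrt{k+1}f_{k+1}$ and $2\cX f_k=\sqrt{k}f_{k-1}+\sqrt{k+1}f_{k+1}$. Both sums in \eqref{k:2} telescope, and $\phi\otimes\psi=\frac{1}{2}u^2\sqrt{n}\,f_n\otimes f_{n-1}$. Identities \eqref{k:3} follow from \eqref{k:0} and $\omega_n\omega_{n+1}=n$.
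\end{proof}

\subsection{Resolvent identities}\label{sec:res}
Let $a(x)$ equal $a_j$ on $(t_j,t_{j-1})$ and $0$ on $(-\infty,t_m)$. For a kernel $L$ and functions $f,g$ we write
\begin{equation*}
	(Lg)(x):=\int_{\R}L(x,y)g(y)a(y)\,\d y,\ \ x\in\R,\ \ \ \ \ \ \ \langle f,g\rangle:=\int_{\R}f(x)g(x)a(x)\,\d x.
\end{equation*}
The identities of this subsection will be used again at the edge, so we state them in some generality. Let $c\geq 0$ be arbitrary and $K=u^2K_0$, where $K_0$ is a real symmetric kernel, independent of $u$, of norm less than one on $L^2(a\,\d x)$. All kernels and functions are smooth and, with their derivatives, rapidly decreasing at $+\infty$.

The kernel \eqref{k:1} qualifies. Indeed, the norm of $K_0$ is that of the matrix $[\langle f_j,f_k\rangle]_{j,k<n}$. For $g=\sum_kg_kf_k\neq 0$ we have $\langle g,g\rangle<\int_{\R}g^2\,\d x\leq\sum_kg_k^2$, because the heat flow is a contraction.

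For $|u|\leq 1$ let $F=\rho f$ be the unique solution of $F=f+KF$ on $\R$. It is analytic in $u$ near the closed unit disk. Set
\begin{equation*}
	F_j:=F(t_j),\ \ \ \ \ R(\cdot,y):=\rho K(\cdot,y),\ \ \ \ \ R_{jk}:=R(t_j,t_k).
\end{equation*}
The kernel $R$ is symmetric and $\langle g,\rho f\rangle=\langle\rho g,f\rangle$. A prime denotes the total derivative in $t$, under which all $t_j$ move. The measure $\partial_xa=-\partial_ta$ has mass $\delta_k$ at $t_k$. Therefore
\begin{equation}\label{k:4}
	\partial_tF(x)=-\sum_k\delta_kR(x,t_k)F_k,\ \ \ \ \langle g,\rho f\rangle'=-\sum_k\delta_k(\rho g)(t_k)F_k,\ \ \ \ \big(\ln\det(1-K)\big)'=\sum_k\delta_kR_{kk}.
\end{equation}
The first of these identities gives
\begin{equation}\label{k:5}
	(\partial_xF)(t_j)=F_j'+\sum_k\delta_kR_{jk}F_k.
\end{equation}
Parts (i) and (ii) below are as in \cite{TW1}. Part (iii) is the identity which closes the system.

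\begin{prop}\label{key}
Put $B:=-(\partial_x+\partial_y)K$ and $C:=(\cX_x-\cX_y)K$, and let $F=\rho f$ with $f$ independent of $t$.
\begin{enumerate}
	\item[(i)] We have
	\begin{equation}\label{k:6}
		F_j'=\big(\rho(\partial_xf-BF)\big)(t_j).
	\end{equation}
	\item[(ii)] If $B=\sum_i\xi_i\otimes\eta_i$ is a finite sum, then
	\begin{equation}\label{k:7}
		R_{jk}'=-\sum_i(\rho\xi_i)(t_j)(\rho\eta_i)(t_k).
	\end{equation}
	\item[(iii)] If $f$ is $u$ times a function independent of $u$, then
	\begin{equation}\label{k:8}
		t_jF_j+c\,\theta F_j'+c\sum_k\delta_k(\theta R_{jk})F_k=\Big(\rho\big(\cX f+CF-cB(\theta F+F)\big)\Big)(t_j).
	\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Let $Tg:=\sum_k\delta_kK(\cdot,t_k)g(t_k)$. Integration by parts gives
\begin{equation}\label{k:9}
	\partial_x(Kg)=K\partial_xg-Bg+Tg,\ \ \ \ \ \ \ \cX(Kg)=Cg+K(xg-c\,\partial_xg)-cTg.
\end{equation}
By the first formula, $\partial_xF=\rho(\partial_xf-BF+TF)$. At $x=t_j$ this is \eqref{k:6}, in view of \eqref{k:5}.

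For (ii) apply (i) to $f=K(\cdot,y)$ and add the derivative in $y$ at $y=t_k$. This yields
\begin{equation*}
	R_{jk}'=-\big(\rho\big(B(\cdot,t_k)+BR(\cdot,t_k)\big)\big)(t_j).
\end{equation*}
Since $\eta_i(t_k)+\langle\eta_i,R(\cdot,t_k)\rangle=(\rho\eta_i)(t_k)$, we obtain \eqref{k:7}.

For (iii) we first apply $\cX$ to $F-KF=f$. The second formula in \eqref{k:9} gives
\begin{equation}\label{k:10}
	(1-K)(xF)=\cX f+CF-c\big[(1+K)\partial_xF+TF\big].
\end{equation}
The factor $1+K$ is the obstruction to the classical argument. However, $\theta K=2K$ and $\theta f=f$, so applying $\theta$ to $F-KF=f$ produces the same factor:
\begin{equation*}
	(1-K)\theta F=f+2KF=(1+K)F.
\end{equation*}
Differentiate this in $x$ with the help of \eqref{k:9}. The result is
\begin{equation*}
	(1+K)\partial_xF+TF=(1-K)\partial_x\theta F+B(\theta F+F)-T\theta F.
\end{equation*}
We insert it into \eqref{k:10} and apply $\rho$,
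\begin{equation*}
	xF+c\,\theta\partial_xF=\rho\big(\cX f+CF-cB(\theta F+F)\big)+c\sum_k\delta_kR(\cdot,t_k)\theta F_k.
\end{equation*}
Now set $x=t_j$ and use \eqref{k:5} on the left. The terms $c\,\delta_kR_{jk}\theta F_k$ cancel and \eqref{k:8} remains.
\end{proof}

When we use \eqref{k:8}, the factors $\eta_i$ of $B$ will be proportional to $u$, so that
\begin{equation}\label{k:11}
	\langle\eta_i,\theta F+F\rangle=\theta\langle\eta_i,F\rangle.
\end{equation}

\subsection{Derivation of \eqref{e:11}}
We return to \eqref{k:1}, with any $\kappa=2c\geq 0$, and define
\begin{equation}\label{k:12}
	p_j:=(\rho\psi)(t_j),\ \ \ \ q_j:=(\rho\phi)(t_j),\ \ \ \ U:=\langle\phi,\rho\phi\rangle,\ \ \ \ V:=\langle\psi,\rho\phi\rangle,\ \ \ \ W:=\langle\psi,\rho\psi\rangle.
\end{equation}
These functions and $R_{jk}$ vanish at $t=+\infty$. Equations \eqref{e:12} follow from \eqref{k:2}, \eqref{k:4} and \eqref{k:7}. They imply
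\begin{equation}\label{k:13}
	\sum_k\delta_kR_{kk}=4V.
\end{equation}
The Neumann series of $p_j$ and $q_j$ converge for $|u|\leq 1$ and begin as in \eqref{e:7}. Each of their coefficients is a linear combination of $f_0(t_j),\ldots,f_n(t_j)$ with weights that are bounded in $t$. So both series are admissible.

Take $f=\phi$ in Proposition \ref{key}. By \eqref{k:6}, $(\rho\partial_x\phi)(t_j)=q_j'+2(Up_j+Vq_j)$. With \eqref{k:2}, \eqref{k:3} and \eqref{k:11}, the right hand side of \eqref{k:8} becomes
\begin{equation*}
	\Big[\omega_{n+1}p_j-\frac{1}{2}q_j'-Up_j-Vq_j\Big]+\big[Vq_j-Up_j\big]-\kappa\big[p_j\theta U+q_j\theta V\big].
\end{equation*}
Multiplying \eqref{k:8} by two, we get the first equation in \eqref{e:11}. For $f=\psi$ we have $(\rho\partial_x\psi)(t_j)=p_j'+2(Vp_j+Wq_j)$, and the right hand side of \eqref{k:8} becomes
\begin{equation*}
	\Big[\omega_nq_j+\frac{1}{2}p_j'+Vp_j+Wq_j\Big]+\big[Wq_j-Vp_j\big]-\kappa\big[p_j\theta V+q_j\theta W\big].
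\end{equation*}
This gives the second equation. If $m=1$, $a_1=1$ and $b_1=0$, then $R_{11}=4V$ by \eqref{k:13}, and \eqref{e:11} reduces to \eqref{e:6}.

\subsection{Uniqueness}
Let $\kappa>0$. Suppose that two admissible solutions of \eqref{e:11} agree below order $u^k$, where $k\geq 2$. The series $R_{ij},U,V,W$ are $\mathcal{O}(u^2)$, so the nonlinear terms at order $u^k$ involve lower coefficients only. Fix $j$, write $s=t_j$ and $\lambda=\kappa k$, and let $P,Q$ be the differences of the $u^k$ coefficients of $p_j,q_j$. Then
\begin{equation*}
	(\lambda+1)Q'+2sQ=2\omega_{n+1}P,\ \ \ \ \ \ \ (\lambda-1)P'+2sP=2\omega_nQ.
\end{equation*}
The function $w(s):=\e^{s^2/(1+\lambda)}Q(s)$ therefore satisfies
\begin{equation*}
	(\lambda+1)w'=2\omega_{n+1}\e^{s^2/(1+\lambda)}P,\ \ \ \ \ \ \ \frac{\lambda^2-1}{4}w''+sw'=nw.
\end{equation*}
Since $\lambda>\kappa$, admissibility shows that $w$ and $w'$ have Gaussian decay at $\pm\infty$. Integrating by parts, we find for the moments $M_i:=\int_{\R}s^iw(s)\,\d s$ that
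\begin{equation*}
	(n+i+1)M_i=\frac{\lambda^2-1}{4}\,i(i-1)M_{i-2},\ \ \ \ i\geq 0,
\end{equation*}
where the right hand side is zero for $i=0,1$. So all moments vanish. The Fourier transform of $w$ is entire, hence $w=0$ and $P=Q=0$. Induction on $k$ proves the uniqueness statements of Theorems \ref{main:1} and \ref{main:2}.

\section{Proof of Theorems \ref{main:1} and \ref{main:2} - the generating functions}\label{sec:3}

\subsection{The eigenvalue density as an alternating form}
We use the joint eigenvalue law due to Lehmann and Sommers \cite{LS}, see also \cite{E,FN}. In the normalization \eqref{e:1} it reads as follows. Let $\kappa>0$ and $\ell+2\nu=n$. The density of having real eigenvalues $x_1>\ldots>x_{\ell}$ and unordered eigenvalues $w_1,\ldots,w_{\nu}$ in the upper half-plane $\mathbb{C}_+$ is
\begin{equation}\label{x:1}
	\frac{\textnormal{const}}{\nu!}\prod_{i<j}|\lambda_i-\lambda_j|\prod_{i=1}^n\e^{-\frac{\lambda_i^2}{1+\kappa}}\prod_{i=1}^{\nu}2\erfc\Big(\frac{\Im w_i}{\sqrt{c}}\Big),\ \ \ \ \ c=\frac{\kappa}{2}.
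\end{equation}
Here $(\lambda_1,\ldots,\lambda_n)=(w_1,\bar{w}_1,\ldots,w_{\nu},\bar{w}_{\nu},x_1,\ldots,x_{\ell})$ and the constant depends only on $n$ and $\kappa$. For $\kappa=0$ the same formula holds with $\nu=0$.

Let $\cV_k:=\textnormal{span}\{f_0,\ldots,f_{k-1}\}$, and let $(\cdot,\cdot)$ be the inner product for which the $f_k$ are orthonormal. We work with alternating forms on $\cV_M$ for some $M\geq n+2$; nothing depends on this choice. Define the $1$-forms $e(x):f\mapsto f(x)$ and $g^{\flat}:f\mapsto(g,f)$. For a form $\Omega$, let $[\Omega]_n$ be the value of its degree $n$ part at $(f_{n-1},\ldots,f_0)$. Then
\begin{equation*}
	[e(\lambda_1)\wedge\ldots\wedge e(\lambda_n)]_n=\det\big[f_{n-j}(\lambda_i)\big]_{i,j=1}^n
\end{equation*}
is a positive constant times $\prod_{i<j}(\lambda_i-\lambda_j)\prod_i\e^{-\lambda_i^2/(1+\kappa)}$. With the ordering above, $\prod_{i<j}(\lambda_i-\lambda_j)$ equals $\im^{\nu}$ times its modulus.

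Let $z(x)$ equal $z_j$ on $(t_j,t_{j-1})$ and $1$ on $(-\infty,t_m)$, so that $z(x)^2=1-u^2a(x)$. Introduce
\begin{equation*}
	\beta:=-2\im\int_{\mathbb{C}_+}e(w)\wedge e(\bar{w})\erfc\Big(\frac{\Im w}{\sqrt{c}}\Big)\d^2w,\ \ \ \ \ O:=\sum_{\ell\geq 0}\ \int\limits_{x_1>\ldots>x_{\ell}}e(x_1)\wedge\ldots\wedge e(x_{\ell})\prod_{i=1}^{\ell}z(x_i)\,\d x_i,
\end{equation*}
with $\beta:=0$ if $\kappa=0$, and put $\Upsilon:=\exp(\beta)\wedge O$. Like $\E_n$, the forms $O$ and $\Upsilon$ depend on the signs of the $z_j$, so the operators $\Gamma_j$ act on them. Formula \eqref{x:1} says that
\begin{equation}\label{x:2}
	\E_n=\frac{[\Upsilon]_n}{\cN_n},
\end{equation}
where $\cN_n>0$ is the value of $[\Upsilon]_n$ for $z(x)\equiv 1$. The same $\Upsilon$ serves for every matrix size up to $M$.

\subsection{A contraction identity}
Let $\iota_h\Omega:=\Omega(h,\cdot,\ldots,\cdot)$ denote contraction, which is an antiderivation.

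\begin{lem}\label{contr}
For every $g\in\cV_{M-1}$,
\begin{equation}\label{x:3}
	\iota_{\partial_xg}\Upsilon=-2\left(g^{\flat}-u^2\int_{\R}g(y)e(y)a(y)\,\d y\right)\wedge\Upsilon-u\sum_{j=1}^mg(t_j)\Gamma_j\Upsilon.
\end{equation}
\end{lem}
\begin{proof}
We begin with $\beta$. Write $\widehat{f}(k)=\int_{\R}f(x)\e^{-\im kx}\,\d x$. By \eqref{e:5} and Plancherel's theorem,
\begin{equation*}
	(g,f)=\frac{1}{2\pi}\int_{\R}\widehat{g}(k)\widehat{f}(-k)\e^{ck^2}\,\d k.
\end{equation*}
For $w=x+\im y$ the same theorem gives
\begin{equation*}
	-2\im\int_{\R}\Big((\partial_xg)(w)f(\bar{w})-(\partial_xg)(\bar{w})f(w)\Big)\d x=-\frac{1}{2\pi}\int_{\R}4k\sinh(2ky)\,\widehat{g}(k)\widehat{f}(-k)\,\d k.
\end{equation*}
One integration by parts shows that
\begin{equation*}
	\int_0^{\infty}2k\sinh(2ky)\erfc\Big(\frac{y}{\sqrt{c}}\Big)\d y=\frac{2}{\sqrt{\pi c}}\int_0^{\infty}\big(\cosh(2ky)-1\big)\e^{-y^2/c}\,\d y=\e^{ck^2}-1.
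\end{equation*}
The product $\widehat{g}(k)\widehat{f}(-k)$ is a polynomial times $\e^{-(c+\frac{1}{2})k^2}$, so Fubini's theorem applies and
\begin{equation}\label{x:4}
	\iota_{\partial_xg}\beta=-2g^{\flat}+2\int_{\R}g(y)e(y)\,\d y.
\end{equation}
For $\kappa=0$ both sides of \eqref{x:4} vanish.

Next we contract $O$. Call the removed integration variable $x$ and the remaining ones $y_1>\ldots>y_{\ell}$. The sign of the corresponding term is $s(x):=(-1)^{\#\{i:\,y_i>x\}}$, so
\begin{equation*}
	\iota_{\partial_xg}O=\sum_{\ell\geq 0}\ \int\limits_{y_1>\ldots>y_{\ell}}\left(\int_{\R}s(x)z(x)\partial_xg(x)\,\d x\right)e(y_1)\wedge\ldots\wedge e(y_{\ell})\prod_{i=1}^{\ell}z(y_i)\,\d y_i.
\end{equation*}
The function $sz$ is piecewise constant, and the inner integral equals
\begin{equation*}
	-2\sum_{i=1}^{\ell}(-1)^{i-1}z(y_i)g(y_i)-\sum_{j=1}^m(z_j-z_{j+1})s(t_j)g(t_j).
\end{equation*}
In the first sum, the sign $(-1)^{i-1}$ moves $e(y_i)$ to the front of the wedge product. After summation over $i$ this variable ranges over all of $\R$. In the second sum, the factor $s(t_j)$ reverses the signs of $z_1,\ldots,z_j$. Hence
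\begin{equation}\label{x:5}
	\iota_{\partial_xg}O=-2\left(\int_{\R}z(y)^2g(y)e(y)\,\d y\right)\wedge O-u\sum_{j=1}^mg(t_j)\Gamma_jO.
\end{equation}
Since $\beta$ is even and $1-z^2=u^2a$, formulas \eqref{x:4} and \eqref{x:5} combine to \eqref{x:3}.
\end{proof}

\subsection{Derivation of \eqref{e:13}}
Define ${\bf H}_n(x):=u\,[e(x)\wedge\Upsilon]_n/\cN_n$. An increase of $t_j$ changes the weight at $t_j$ from $z_j$ to $z_{j+1}$, and moving $e(t_j)$ to the front reverses the signs of $z_1,\ldots,z_j$. Thus $O'=-u\sum_je(t_j)\wedge\Gamma_jO$, and by \eqref{x:2}
\begin{equation}\label{x:6}
	\E_n'=-\sum_{j=1}^m\Gamma_j{\bf H}_n(t_j).
\end{equation}

\begin{prop}
With $K,\psi,\phi$ from \eqref{k:1},
\begin{equation}\label{x:7}
	(1-K){\bf H}_n=\psi\,\E_{n+1}-\frac{1}{2}\sum_kK(\cdot,t_k)\Gamma_k\E_n,\ \ \ \ \ (1-K){\bf H}_{n+1}=\phi\,\E_n-\frac{1}{2}\sum_kK(\cdot,t_k)\Gamma_k\E_{n+1}.
\end{equation}
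\end{prop}
\begin{proof}
Fix $x\in\R$ and apply Lemma \ref{contr} to $g=\sum_{k<n}f_k(x)f_k$, so that $u^2g(y)=K(x,y)$. By \eqref{k:0}, the derivative $h$ of $g$ lies in $\cV_{n+1}$ and $(h,f_n)=-\sqrt{n}f_{n-1}(x)$. As $\Upsilon$ is alternating,
\begin{equation*}
	[\iota_h\Upsilon]_n=-\sqrt{n}\,f_{n-1}(x)[\Upsilon]_{n+1},\ \ \ \ \ \ \ [\iota_h\Upsilon]_{n+1}=0.
\end{equation*}
On $\cV_n$ we have $g^{\flat}=e(x)$. On $\cV_{n+1}$ we have $g^{\flat}=e(x)-f_n(x)f_n^{\flat}$, and $[f_n^{\flat}\wedge\Upsilon]_{n+1}=[\Upsilon]_n$. Now apply $\frac{u}{2\cN_n}[\,\cdot\,]_n$ and $\frac{u}{2\cN_{n+1}}[\,\cdot\,]_{n+1}$ to \eqref{x:3}. We obtain \eqref{x:7} with $\psi$ and $\phi$ replaced by
\begin{equation*}
	u\,d_nf_{n-1}\ \ \ \textnormal{and}\ \ \ u\frac{\cN_n}{\cN_{n+1}}f_n,\ \ \ \ \ \ \textnormal{where}\ \ d_n:=\frac{\sqrt{n}\,\cN_{n+1}}{2\cN_n}.
\end{equation*}
To identify the constants take $z(x)\equiv 1$. The two equations then read ${\bf H}_n=u\,d_nf_{n-1}$ and ${\bf H}_{n+1}=u(\cN_n/\cN_{n+1})f_n$ for all $n\geq 1$. Hence $\cN_n/\cN_{n+1}=d_{n+1}$ and $d_nd_{n+1}=\frac{1}{2}\sqrt{n}$. Also ${\bf H}_1=uf_0/\int_{\R}f_0\,\d x$, so $d_1=(2\pi)^{-1/4}=\sqrt{\omega_1/2}$. By induction $d_n=\sqrt{\omega_n/2}$, which proves \eqref{x:7}.
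\end{proof}

We apply $\rho$ to \eqref{x:7} and recall \eqref{k:12}. This gives ${\bf H}_n(t_j)=p_j\E_{n+1}-\frac{1}{2}\sum_kR_{jk}\Gamma_k\E_n$. The scalars $p_j$ and $R_{jk}$ do not depend on the signs of the $z_j$, so they commute with every $\Gamma_j$. By the symmetry of $R$, together with \eqref{e:10} and \eqref{k:13},
\begin{equation*}
	\sum_{j,k}R_{jk}\Gamma_j\Gamma_k=\sum_j\delta_jR_{jj}=4V.
\end{equation*}
Thus \eqref{x:6} is the first equation in \eqref{e:13}. The second follows in the same way from ${\bf H}_{n+1}$. All entries of $\E_n$ and $\E_{n+1}$ tend to $1$ as $t\rightarrow+\infty$. This condition determines the solution, because the coefficients of \eqref{e:13} are integrable at $+\infty$. Theorem \ref{main:2} is proved.

For Theorem \ref{main:1} take $m=1$, $a_1=1$, $b_1=0$ and $u\in(0,1)$. Then $\Gamma:=\Gamma_1$ satisfies $\Gamma^2=1$. The vectors ${\bf 1}$ and $\Gamma{\bf 1}=(z_1-1)/u$ are linearly independent, and
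\begin{equation*}
	z_1^{2j}=(1-u^2)^j\,{\bf 1},\ \ \ \ \ \ \ z_1^{2j+1}=(1-u^2)^j({\bf 1}+u\Gamma{\bf 1}).
\end{equation*}
By \eqref{e:3} we have $\E_n=Z_n^{\textnormal{ev}}{\bf 1}+Z_n^{\textnormal{odd}}\Gamma{\bf 1}$, in terms of the even and odd parts of $Z_n$ in $u$. Compare the coefficients of ${\bf 1}$ and of $\Gamma{\bf 1}$ in \eqref{e:13} and add the two resulting equations. This gives \eqref{e:8} for $u\in(0,1)$, and by analyticity for every $u$ for which $1-K$ is invertible. Theorem \ref{main:1} is proved.

\section{Proof of Theorem \ref{main:3}}\label{sec:4}
From now on $a$ is the indicator function of $(t,\infty)$. Let $D_n=D_n(t,u):=\det(1-K)$ with $K$ from \eqref{k:1}, so that $D_0=1$. By \eqref{k:4} and \eqref{k:13}, $(\ln D_n)'=4V$.

\begin{lem}
For all $n\geq 0$, with $Z_0:=1$,
\begin{equation}\label{r:1}
	2D_n(t,u)=Z_n(t,u)Z_{n+1}(t,-u)+Z_n(t,-u)Z_{n+1}(t,u).
\end{equation}
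\end{lem}
\begin{proof}
The case $n=0$ is clear. For $n\geq 1$, the functions $p,q$ are odd in $u$ and $V$ is even. By \eqref{e:8}, the derivative of the right hand side is $4V$ times itself. Both sides tend to $2$ as $t\rightarrow+\infty$.
\end{proof}

For $\kappa=0$, identity \eqref{r:1} reflects the superposition theorem of Forrester and Rains \cite{FR}. As $t\rightarrow-\infty$, $Z_n$ tends to $G_n(u^2)$ for even $n$ and to $(1+u)G_n(u^2)$ for odd $n$. Therefore
\begin{equation}\label{r:2}
	D_n(-\infty,u)=G_n(u^2)G_{n+1}(u^2).
\end{equation}
For $n=1$ this gives $G_2(x)=1-x\int_{\R}f_0^2=1-x/\sqrt{1+\kappa}$.

Next we find a first integral of \eqref{e:6}. Abbreviate
\begin{equation*}
	\hat{q}:=\tfrac{1}{2}(\kappa\theta+1)q,\ \ \ \ \hat{p}:=\tfrac{1}{2}(\kappa\theta-1)p,\ \ \ \ Y:=\kappa\theta V,\ \ \ \ \Lambda_+:=\omega_{n+1}-(\kappa\theta+2)U,\ \ \ \ \Lambda_-:=\omega_n-(\kappa\theta-2)W.
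\end{equation*}

\begin{lem}
We have
\begin{equation}\label{r:3}
	4\hat{p}\hat{q}=\Lambda_+\Lambda_--n+2tY+3Y^2-\frac{\kappa}{2}\theta\ln D_n.
\end{equation}
\end{lem}
\begin{proof}
The definitions and \eqref{e:6} give
\begin{equation*}
	\Lambda_+'=4q\hat{q},\ \ \ \ \Lambda_-'=4p\hat{p},\ \ \ \ Y'=-2(p\hat{q}+q\hat{p}),\ \ \ \ \hat{q}'=\Lambda_+p-(t+3Y)q,\ \ \ \ \hat{p}'=\Lambda_-q-(t+3Y)p.
\end{equation*}
Hence $(4\hat{p}\hat{q})'=(\Lambda_+\Lambda_-)'+2(t+3Y)Y'$. Since $\frac{\kappa}{2}\theta(\ln D_n)'=2Y$, the two sides of \eqref{r:3} have the same derivative. Both vanish at $t=+\infty$, because $\omega_n\omega_{n+1}=n$.
\end{proof}

Let $t\rightarrow-\infty$ with $|u|<1$. Then $p$, $q$ and $V=\frac{1}{4}R(t,t)$ have Gaussian decay, locally uniformly in $u$. By Cauchy's estimate so do their $u$-derivatives. Thus \eqref{r:3} becomes
\begin{equation}\label{r:4}
	\Lambda_+\Lambda_-=n+\frac{\kappa}{2}\theta\ln D_n\ \ \ \ \ \textnormal{at}\ t=-\infty.
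\end{equation}
The kernels for $n\pm 1$ are rank one perturbations of $K$, whence $D_{n+1}/D_n=1-2U/\omega_{n+1}$ and $D_{n-1}/D_n=1+2W/\omega_n$. In other words,
\begin{equation*}
	\Lambda_+=\omega_{n+1}\Big(1+\frac{\kappa}{2}\theta\Big)\frac{D_{n+1}}{D_n},\ \ \ \ \ \ \ \Lambda_-=\omega_n\Big(1-\frac{\kappa}{2}\theta\Big)\frac{D_{n-1}}{D_n}.
\end{equation*}
Insert this and \eqref{r:2} into \eqref{r:4}. With $x=u^2$ and $\frac{1}{2}\theta=x\frac{\d}{\d x}$ we arrive at \eqref{e:14}.

\section{Proof of Theorem \ref{main:4}}\label{sec:5}

\subsection{The limit}
Define
\begin{equation}\label{l:1}
	K_A(x,y):=\int_0^{\infty}A(x+s)A(y+s)\,\d s.
\end{equation}
On $L^2(t,\infty)$ this operator is unitarily equivalent to the square of the Hankel operator with kernel $A(x+y+t)$ on $L^2(0,\infty)$. The modulus of $\widehat{A}(k)$ is $\e^{-k^2/4}$ in regime (a) and $\e^{-\alpha k^2/4}$ in regime (b). So the Hankel operator strictly decreases the norm of every nonzero function. It is compact, hence $\|K_A\|<1$ on $L^2(t,\infty)$ for every $t\in\R$.

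\begin{lem}\label{conv}
Fix $t_*\in\R$ and let $k=n-1$ or $k=n$. In both regimes
\begin{equation*}
	\epsilon_n\sqrt{\frac{\omega_{k+1}}{2}}\,f_k(\sqrt{n}+\epsilon_nx)\longrightarrow\frac{1}{2}A(x),\ \ \ \ n\rightarrow\infty.
\end{equation*}
The left hand side is $\mathcal{O}(\e^{-x})$ uniformly for $x\geq t_*$ and large $n$.
\end{lem}
\begin{proof}
Note that $\omega_n\sim\sqrt{n}$. In regime (a), Stirling's formula shows that the left hand side equals
\begin{equation*}
	\frac{1+o(1)}{2\sqrt{\pi}}\Big(1+\frac{x}{\sqrt{n}}\Big)^k\e^{-\sqrt{n}\,x-\frac{1}{2}x^2},
\end{equation*}
with an error term independent of $x$. The limit follows, and $1+y\leq\e^y$ gives the bound.

In regime (b), first replace $f_k$ by $h_k$. The classical Plancherel-Rotach asymptotics say that the resulting function converges pointwise to $\frac{1}{2}\Ai(x)$. It is bounded on $\R$ and is $\mathcal{O}(\e^{-x})$ on $x\geq 0$, both uniformly in $n$; see \cite[Theorems 8.22.9 and 8.91.3]{Sz} and \cite{JM}. So it is $\mathcal{O}(\e^{-x})$ on all of $\R$. In the variable $x$, the heat operator in \eqref{e:5} is $\e^{\frac{\alpha}{4}\partial_x^2}$, that is, convolution with a fixed Gaussian. This preserves the bound, and dominated convergence gives the limit.
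\end{proof}

By \eqref{k:2}, the kernel \eqref{k:1} equals
\begin{equation*}
	2\int_0^{\infty}\big(\phi(x+s)\psi(y+s)+\psi(x+s)\phi(y+s)\big)\d s.
\end{equation*}
Lemma \ref{conv} therefore shows that $\epsilon_nK(\sqrt{n}+\epsilon_nx,\sqrt{n}+\epsilon_ny)\rightarrow u^2K_A(x,y)$, with a uniform bound $\mathcal{O}(\e^{-x-y})$ on $[t_*,\infty)^2$. The convergence thus holds in Hilbert-Schmidt norm. Choose $u_*>1$ with $u_*^2\|K_A\|<1$ on $L^2(t_*,\infty)$. Then the resolvents converge in norm, uniformly for $t\geq t_*$ and $|u|\leq u_*$.

From now on $\rho$ refers to the kernel $u^2K_A$, and we put
\begin{equation*}
	g:=uA,\ \ \ \ \ \ v:=(\rho g)(t),\ \ \ \ \ \ U_0:=\langle g,\rho g\rangle.
\end{equation*}
By \eqref{k:4}, $U_0=\int_t^{\infty}v^2\,\d x=\sigma'$, with $\sigma$ as in \eqref{e:15}. At the point $\sqrt{n}+\epsilon_nt$ we have
\begin{equation*}
	\epsilon_np\rightarrow\frac{v}{2},\ \ \ \ \ \ \epsilon_nq\rightarrow\frac{v}{2},\ \ \ \ \ \ \epsilon_nV\rightarrow\frac{U_0}{4},
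\end{equation*}
and all three are uniformly $\mathcal{O}(\e^{-t})$ for $t\geq t_*$. So we may pass to the limit in the Picard series of \eqref{e:8}. Both components converge, uniformly for $|u|\leq u_*$, to the solution of $Z'=\frac{1}{2}(\sigma'-v)Z$ with $Z(+\infty)=1$. This proves \eqref{e:15}.

\subsection{The equations}
We apply Proposition \ref{key} to $u^2K_A$. By \eqref{l:1}, $B=g\otimes g$. Hence \eqref{k:7} gives $R(t,t)=U_0$, and \eqref{k:4} identifies $\sigma$ with $\ln\det(1-u^2K_A)$ on $L^2(t,\infty)$. For $f=g$, identities \eqref{k:8} and \eqref{k:11} read
\begin{equation}\label{l:2}
	tv+c\big(\theta v'+2v\,\theta\sigma'\big)=\big(\rho(\cX g+C\rho g)\big)(t).
\end{equation}
Moreover,
\begin{equation*}
	C(x,y)=\int_0^{\infty}\big((\cX g)(x+s)g(y+s)-g(x+s)(\cX g)(y+s)\big)\d s.
\end{equation*}

In regime (a) choose $c=\frac{1}{2}$. Then $\cX g=0$ and $C=0$, so \eqref{l:2} is \eqref{e:16}.

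In regime (b) choose $c=\frac{\alpha}{2}$. Airy's equation gives $\cX g=\partial_x^2g$, and hence $C=g\otimes\partial_xg-\partial_xg\otimes g$. Put $w_i:=(\rho\,\partial_x^ig)(t)$ and $U_1:=\langle g,\rho\,\partial_xg\rangle$. By \eqref{k:6} and \eqref{k:4},
\begin{equation*}
	w_1=v'+vU_0,\ \ \ \ \ \ w_2=w_1'+vU_1,\ \ \ \ \ \ U_1'=-vw_1=\frac{1}{2}\big(U_0^2-v^2\big)'.
\end{equation*}
Thus $2U_1=U_0^2-v^2$, and the right hand side of \eqref{l:2} equals
\begin{equation*}
	w_2+vU_1-w_1U_0=v''-v^3+v\big(2U_1-U_0^2\big)=v''-2v^3.
\end{equation*}
This is \eqref{e:17}.

\subsection{Uniqueness}
We have $v-uA(t)=u^2\langle K_A(t,\cdot),\rho g\rangle$, and $\|K_A(t,\cdot)\|\leq\|A\|$ in $L^2(t,\infty)$. So each $v_k$ with $k\geq 2$ is bounded by $\int_t^{\infty}A^2\,\d x$. This is $\mathcal{O}(A(t)^2)$, because $A'/A\rightarrow-\infty$ as $t\rightarrow+\infty$.

Suppose that two solutions agree below order $u^k$, where $k\geq 2$. The difference $w$ of their $u^k$ coefficients solves
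\begin{equation*}
	kw'+2tw=0\ \ \ \textnormal{in regime (a)},\ \ \ \ \ \ \ w''-\frac{\alpha k}{2}w'-tw=0\ \ \ \textnormal{in regime (b)}.
\end{equation*}
In the first case $w$ is a multiple of $\e^{-t^2/k}$, whereas $A(t)^2=\pi^{-1}\e^{-2t^2}$. In the second case $w$ is $\e^{\alpha kt/4}$ times a solution of Airy's equation evaluated at $t+\alpha^2k^2/16$. If $w\neq 0$, then $|w|\geq\exp(-\frac{2}{3}t^{3/2}+\mathcal{O}(t))$ for large $t$, whereas $A(t)^2=\exp(-\frac{4}{3}t^{3/2}+\mathcal{O}(t))$. In both cases $w=\mathcal{O}(A^2)$ forces $w=0$. This completes the proof of Theorem \ref{main:4}.

\section{Proof of Corollary \ref{quad} and a Lax pair}\label{sec:6}

\subsection{Proof of Corollary \ref{quad}}
Put $h:=t+\theta\sigma'$. Since $\sigma''=-v^2$, we have $h'=1-2v\,\theta v$. Equation \eqref{e:16} says that $(\theta v)'=-2hv$. Together with $\mu'=-v$ this gives
\begin{equation*}
	\Big(\e^{\mp 2\mu}(h\pm\theta v)\Big)'=\e^{\mp 2\mu}.
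\end{equation*}
The expression in the large bracket is $t+o(1)$ as $t\rightarrow+\infty$. Hence
\begin{equation}\label{q:1}
	h+\theta v=\e^{2\mu}I_-,\ \ \ \ \ \ \ h-\theta v=\e^{-2\mu}I_+.
\end{equation}
The difference of these identities is the first formula in \eqref{e:18}. Their sum is $2h=(I_+I_-)'$, which integrates to the second. Their product is $h^2-(\theta v)^2=t^2+2\theta\sigma$, that is,
\begin{equation}\label{q:2}
	(\theta v)^2=(\theta\sigma')^2+2t\,\theta\sigma'-2\theta\sigma.
\end{equation}
Multiply \eqref{q:2} by $4v^2=-4\sigma''$ and use $\theta\sigma''=-2v\,\theta v$. This gives \eqref{e:19}.

By \eqref{e:3}, the numbers $\mathbb{P}(N=2j)+\mathbb{P}(N=2j+1)$ and $\mathbb{P}(N=2j+1)$ are the Taylor coefficients of $Z_n^{\textnormal{ev}}$ and $Z_n^{\textnormal{odd}}/u$ in the variable $1-u^2$ at $u=1$. The convergence \eqref{e:15} is uniform in complex neighborhoods of $u=\pm 1$. So the limits $E_k$ exist. Since $\sigma$ is even in $u$ and $\mu$ is odd, each $E_k$ is a finite linear combination of the functions $\theta^i\e^{(\sigma\pm\mu)/2}$ at $u=1$. In particular, at $u=1$,
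\begin{equation}\label{q:3}
	\e^{\frac{1}{2}(\sigma-\mu)}=E_0,\ \ \ \ \ \ \e^{\frac{1}{2}(\sigma+\mu)}=E_0+2E_1,\ \ \ \ \ \ \frac{1}{2}\theta(\sigma-\mu)=-\frac{E_1+2E_2}{E_0}.
\end{equation}
By \eqref{e:18}, both $\theta\sigma$ and $\theta\mu=\int_t^{\infty}\theta v\,\d x$ are built from $t$ and $\e^{\pm 2\mu}$ by sums, products and integrals over $(t,\infty)$. As $\theta\e^{\pm 2\mu}=\pm 2\e^{\pm 2\mu}\theta\mu$, induction shows the same for $\theta^i\sigma$ and $\theta^i\mu$ with any $i\geq 1$. At $u=1$ we have $\e^{2\mu}=r$ by \eqref{q:3}. This proves the claim about $E_k$. Finally, \eqref{q:1} gives $\theta(\sigma-\mu)'=\e^{2\mu}I_--t$. Integrating over $(t,\infty)$ and using \eqref{q:3}, we obtain \eqref{e:20}.

\subsection{A Lax pair}
It was noted in \cite{BB2} that the Riemann-Hilbert problem behind \eqref{e:2} comes without a differential equation in the spectral variable. Proposition \ref{key} supplies one which also contains $\theta$. We stay in regime (a). For $\Re\zeta<0$ let $e_{\zeta}(x):=\e^{\zeta x}$ and
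\begin{equation*}
	{\bf\Psi}=\begin{bmatrix}\Psi_1\\ \Psi_2\end{bmatrix}:=\begin{bmatrix}(\rho e_{\zeta})(t)\\ \langle g,\rho e_{\zeta}\rangle\end{bmatrix}.
\end{equation*}

\begin{prop}
We have
\begin{equation*}
	{\bf\Psi}'=\begin{bmatrix}\zeta & -v\\ -v & 0\end{bmatrix}{\bf\Psi},\ \ \ \ \ \ \ \Big(2\frac{\partial}{\partial\zeta}-\zeta\theta\Big){\bf\Psi}=\begin{bmatrix}2t+\theta\sigma' & -\theta v\\ \theta v & -\theta\sigma'\end{bmatrix}{\bf\Psi}.
\end{equation*}
\end{prop}
\begin{proof}
The first equation follows from \eqref{k:6} and \eqref{k:4}. Next use \eqref{k:8} with $c=\frac{1}{2}$ and $f=ue_{\zeta}$, for which $\cX f=(\partial_{\zeta}+\frac{\zeta}{2})f$. After division by $u/2$ it reads
\begin{equation*}
	(2t+\theta\sigma')\Psi_1+(\theta+1)\Psi_1'=(2\partial_{\zeta}+\zeta)\Psi_1-v(\theta+1)\Psi_2.
\end{equation*}
Substituting $\Psi_1'=\zeta\Psi_1-v\Psi_2$ gives the first row of the second equation. By that row and \eqref{e:16}, both sides of the second row have the $t$-derivative
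\begin{equation*}
	\big(\zeta\,\theta v-v(2t+\theta\sigma')\big)\Psi_1+v(\theta v)\Psi_2.
\end{equation*}
Both sides vanish at $t=+\infty$, so they are equal.
\end{proof}

\end{document}
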